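\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\lx}{\Big(\frac{\log x}{2}\Big)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Weyl-Berry asymptotics for Laplacians on Sierpi\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a generalized Sierpi\'nski carpet in the plane with its standard Dirichlet form. We prove that the eigenvalue counting function of the Laplacian, with Dirichlet or Neumann conditions on the outer square, has a second term:
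\[
\rho_*(x)=G\lx x^{\frac{d_S}2}+G_{*,1}\lx x^{\frac{d_1}2}+O\big(x^{\frac{d_c}2+\varepsilon}\big)
\]
as $x\to+\infty$ outside a set of finite Lebesgue measure. The coefficients are periodic and non-zero, and the exponents $d_S>d_1>d_c$ come from the dimensions of $K$, of its boundary, and of a Cantor section of $K$. No dynamical assumption is made. The expansion extends to the Menger sponge and to open subsets with graph-directed boundaries. No exceptional set is needed for Riesz means of any positive order, nor for the counting function itself on a family of thin carpets, which in $\mathbb R^n$ obey an $n$-term Weyl law.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

For a bounded open set $\Omega\subset\mathbb R^n$, let $\rho(x)$ be the number of eigenvalues of the Dirichlet Laplacian in $[0,x]$. Weyl found the leading term of $\rho(x)$ and conjectured that, when $\partial\Omega$ is smooth,
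\begin{equation}\label{weyl}
\rho(x)=c_n|\Omega|\,x^{\frac n2}-c_n'|\partial\Omega|\,x^{\frac{n-1}2}+o\big(x^{\frac{n-1}2}\big).
\end{equation}
The corresponding expansion of the partition function $Z(t)=\sum_ke^{-t\lambda_k}$ is classical, but \eqref{weyl} is much harder. Ivrii \cite{Iv} proved it under the assumption that periodic billiard trajectories have measure zero. On manifolds some such assumption is necessary, as the hemisphere shows. Berry \cite{Be} proposed analogues of \eqref{weyl} in which the boundary, or the membrane itself, is fractal. For Euclidean domains with fractal boundaries we refer to \cite{BC,La,LP,LV}.

For fractal membranes, the theory began with post-critically finite (p.c.f.) self-similar sets. Kigami and Lapidus \cite{KL} determined the leading term, which in the lattice case is $G(\frac{\log x}2)x^{d_S/2}$ with $G$ periodic. Recently Gu and Qiu \cite{GQ} obtained, under a homogeneity assumption, a second term for open subsets satisfying a boundary graph-directed condition (BGD). Both proofs use the fact that a p.c.f. set falls apart when finitely many points are removed. Cutting it then changes $\rho(x)$ by a bounded amount, and a renewal equation follows.

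This fails for the Sierpi\'nski carpet $SC$, the basic infinitely ramified fractal, whose Laplacian was constructed by Barlow and Bass \cite{BB1,BB2} and by Kusuoka and Zhou \cite{KZ}. Here the precise results concern the partition function. Write $*=D$ or $N$ for the Dirichlet or Neumann condition on the outer square, and let $\tau$ be the time scaling factor of $SC$. Following work on the leading term \cite{Ha,Ka1}, Kajino \cite{Ka2} proved that
\[
Z_*(t)=\hat G_0(-\log t)\,t^{-\frac{\log8}{\log\tau}}+\hat G_{*,1}(-\log t)\,t^{-\frac{\log3}{\log\tau}}+\hat G_{*,2}(-\log t)+o(1)
\]
as $t\to0+$, with periodic coefficients and a rapidly decaying error. As Gu and Qiu point out, such a formula does not readily pass to the counting function. On a manifold that passage is precisely the difficulty in Weyl's conjecture. The spectrum of $SC$ has been studied numerically in \cite{BHS,BKS}, but to our knowledge no second term for the counting function has been established on any carpet.

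In this paper we obtain the second term on every planar carpet (see Theorem \ref{thm-main}). On $SC$ the result reads
\begin{equation}\label{introSC}
\rho_*(x)=G\lx x^{\frac{\log8}{\log\tau}}+G_{*,1}\lx x^{\frac{\log3}{\log\tau}}+O\Big(x^{\frac{\log2}{\log\tau}+\varepsilon}\Big),\qquad x\notin E_\varepsilon,
\end{equation}
where $G$ and $G_{*,1}$ are periodic, $G_{D,1}\le0\le G_{N,1}$, and neither $G_{D,1}$ nor $G_{N,1}$ is zero. The exceptional set is very small: for some $\eta>0$, its part beyond $X$ has total length $O(\exp(-X^\eta))$, far below the mean spacing of the eigenvalues. We also prove the following.

\medskip

1. For a carpet in $\mathbb R^n$, the counting function has an expansion with one term for each class of faces of the cube on which the carpet has larger dimension than on its thinnest interior section. This gives two terms for the Menger sponge (Theorem \ref{thm-main}).

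2. The same expansion holds for all $x$, with continuous coefficients, for Riesz means of any positive order (Corollary \ref{cor-riesz}). For Lipschitz domains in $\mathbb R^n$, a two-term result of this kind is due to Frank and Larson \cite{FL}.

3. BGD domains in planar carpets have a second term of the form found by Gu and Qiu in p.c.f. sets, in the sense of \eqref{introSC} (Theorem \ref{thm-bgd}).

4. If the carpet keeps only the small cubes along the edges of the unit cube, and the length scaling factor is odd and large enough, then there is no exceptional set and the coefficients are bounded. In $\mathbb R^n$ this is an $n$-term Weyl law valid for all $x$ (Theorem \ref{thm-frame}).

\medskip

For $SC$ itself we do not know whether $E_\varepsilon$ can be removed from \eqref{introSC}. Nor do we know whether $G_{*,1}$, which lies in every $L^p_{\rm loc}$ with $p<\infty$, is bounded.

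The reason that no dynamical assumption is needed is geometric. Cutting $SC$ along the sides of its cells produces an error of the same order as the boundary term, just as in a Euclidean domain. We cut instead along a shifted grid, which meets $SC$ in Cantor sets of dimension $\frac{\log2}{\log3}<1$. Such thin cuts are familiar from dimension theory \cite{BBE}. The pieces are no longer copies of $SC$, but they have finitely many shapes, and their contributions cancel exactly in a suitable linear combination over several scales. What remains is the spectral shift caused by the cut. We bound it in every $L^p$ by adapting a singular value argument of Hundertmark, Killip, Nakamura, Stollmann and Veseli\'c \cite{HKNSV}. Bounds of this type for Schr\"odinger operators go back to \cite{CHN}, and were applied to the surface density of states in \cite{KS}. Our $L^1$ bound is equivalent to a partition function estimate of the kind used in \cite{Ka1}. To remove the exceptional set on thin carpets, we use reflections to show that a long periodic corridor is no more sensitive to its boundary conditions than a single period is.

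\medskip

Section \ref{sec2} collects notation and known facts on carpets. Section \ref{sec3} introduces the BGD condition and the shifted grids. Section \ref{sec4} treats the outer boundary, Section \ref{sec5} general BGD domains, and Section \ref{sec6} thin carpets. Examples are given in Section \ref{sec7}, and the renewal lemma used throughout is proved in Section \ref{sec8}.

\section{Preliminaries}\label{sec2}

Fix integers $n\ge2$, $L\ge3$ and a set $S\subsetneq\{0,\dots,L-1\}^n$ with $N$ elements. Put $F_s(z)=(z+s)/L$, and let $K$ be the non-empty compact set with $K=\bigcup_{s\in S}F_s(K)$. For $w\in S^m$ write $F_w=F_{w_1}\circ\cdots\circ F_{w_m}$, and call $K_w=F_w(K)$ an \emph{$m$-cell}. An \emph{$m$-cube} is any closed cube of the grid $L^{-m}\mathbb Z^n$. It is \emph{retained} if it equals $F_w([0,1]^n)$ for some $w\in S^m$.

We assume that $K$ is a \emph{generalized Sierpi\'nski carpet} \cite{BB2,BBKT}. This means that the union $Q_1$ of the retained $1$-cubes is invariant under the isometries of $[0,1]^n$, has connected interior, and contains the edges of $[0,1]^n$, and that $Q_1\cap B$ has connected or empty interior for every $2\times\cdots\times2$ block $B$ of $m$-cubes, $m\ge1$. Let $\mu$ be the self-similar probability measure with equal weights, and let $\alpha=\frac{\log N}{\log L}$. The letters $C,c$ denote positive constants which may change from line to line.

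\begin{theorem}[\cite{BB2,BBKT}; see also \cite{Hi,Ka2}]\label{thm-form}
There are $\beta\ge2$ and a strongly local regular Dirichlet form $(\E,\F)$ on $L^2(K,\mu)$, invariant under the isometries of $[0,1]^n$, with the following properties. Put $\tau=L^\beta$. A function $u\in C(K)$ belongs to $\F$ if and only if $u\circ F_s\in\F$ for all $s\in S$, and then
\begin{equation}\label{ss}
\E[u]=\frac\tau N\sum_{s\in S}\E[u\circ F_s].
\end{equation}
The associated diffusion $(X_t)$ has a continuous heat kernel, and for $0<t\le1$,
\begin{gather}
p_t(z,z')\le Ct^{-\alpha/\beta},\qquad p_t(z,z')\ge ct^{-\alpha/\beta}\quad\text{if }|z-z'|\le2t^{1/\beta},\label{hk}\\
\mathbb P_z\Big(\sup_{s\le t}|X_s-z|\ge Mt^{1/\beta}\Big)\le Ce^{-cM}\quad\text{for }M\ge1.\label{exit}
\end{gather}
\end{theorem}

The bounds \eqref{hk} and \eqref{exit} are weak forms of the sub-Gaussian estimates of \cite{BB2}. Define
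\begin{gather*}
N_i=\#\{s\in S:\ s_1=\cdots=s_i=0\}\quad(0\le i\le n),\\
N_c=\min_{1\le j\le L-2}\#\{s\in S:\ s_1=j\},\\
d_i=\frac{2\log N_i}{\log\tau},\qquad d_c=\frac{2\log N_c}{\log\tau},\qquad d_S=d_0,\qquad T=\frac{\log\tau}2.
\end{gather*}
By symmetry, $N=N_0>N_1>\cdots>N_n=1$ and $2\le N_c<N$. If $n=2$, then $N_1=L$, and some interior column contains a removed square. Hence
\begin{equation}\label{planar}
N_2<N_c<N_1\qquad\text{for every planar carpet.}
\end{equation}

For an open set $O\subset K$, let $C_0(O)$ be the space of continuous functions with compact support in $O$, extended by zero. The closure of $\E$ on $\F\cap C_0(O)$ defines the Dirichlet Laplacian of $O$. Its semigroup, viewed on $L^2(K,\mu)$, is
\begin{equation}\label{killed}
P^O_tf(z)=\mathbb E_z\big[f(X_t);\ X_s\in O\text{ for all }s\le t\big].
\end{equation}
Let $\rho^O(x)$ be the number of its eigenvalues in $[0,x]$, with multiplicity. By \eqref{hk},
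\begin{equation}\label{weylbound}
\rho^O(x)\le e\tr P^O_{1/x}\le C\mu(O)x^{\alpha/\beta}\qquad\text{for }x\ge1.
\end{equation}
We put $K^\circ=K\cap(0,1)^n$, $\rho_D=\rho^{K^\circ}$ and $\rho_N=\rho^K$.

For $u\in\F$, the truncations $u_\varepsilon=(u-\varepsilon)^+-(u+\varepsilon)^-$ converge to $u$ in $\F$ as $\varepsilon\to0$ \cite[Theorem 1.4.2]{FOT}. So the functions in $\F\cap C(K)$ that vanish off $O$ also form a core for the Dirichlet Laplacian of $O$. We use the min-max principle freely: a counting function increases when the core is enlarged, and it is additive over decompositions of the core which are orthogonal for both the energy and the $L^2$ product.

\begin{lemma}\label{lem-scale}
Let $O,O'$ be open in $K$. Suppose that a map $z\mapsto L^{m-m'}z+b$ sends $O$ onto $O'$, and the $m$-cells meeting $O$ onto the $m'$-cells meeting $O'$. Then $\rho^O(\tau^mx)=\rho^{O'}(\tau^{m'}x)$ for all $x$.
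\end{lemma}

\begin{proof}
By Theorem \ref{thm-form}, the map identifies $\F\cap C_0(O)$ with $\F\cap C_0(O')$. The Rayleigh quotient of $u\in\F\cap C_0(O)$ is $\tau^m\sum_w\E[u\circ F_w]\big/\sum_w\|u\circ F_w\|_2^2$, where the sums run over the $m$-cells meeting $O$. The identification preserves both sums.
\end{proof}

Bracketing along the $1$-cells gives $N\rho_D(x)\le\rho_D(\tau x)\le\rho_N(\tau x)\le N\rho_N(x)$. Thus the increasing limit $\NN(x)=\lim_{k\to\infty}N^{-k}\rho_D(\tau^kx)$ exists, $\NN(\tau x)=N\NN(x)$, and
\begin{equation}\label{lead}
\rho_D(x)\le\NN(x)=G\lx x^{\frac{d_S}2}\le\rho_N(x).
\end{equation}
This defines a $T$-periodic function $G$. Since $\NN$ is positive and monotone on $(0,\infty)$, $G$ lies between two positive constants.

We now specify how remainders are measured. Put $\theta=\alpha+\alpha/\beta$, and let $\mathbb B$ be the Banach space of measurable functions on $[1,\tau)$ with finite norm
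\[
\|f\|_{\mathbb B}=\sup_{p\ge1}\,p^{-\theta}\|f\|_{L^p[1,\tau)}.
\]
For $g(x)=x^a(\log x)^\nu$, we write
\[
f(x)=\OO(g(x))\quad\text{if}\quad\|f(\tau^k\,\cdot)\|_{\mathbb B}\le Cg(\tau^k)\ \text{ for all }k\ge1.
\]
The symbol $O$ keeps its usual meaning. A periodic function $H$ is \emph{of class $\mathbb B$} if $H(\frac{\log x}2)=\OO(1)$. Such a function is in $L^p_{\rm loc}$ for every $p<\infty$.

\begin{lemma}\label{lem-exc}
Suppose that $f=\OO(g)$.

(1). Outside a set of finite Lebesgue measure, $f(x)=O\big(g(x)(\log x)^\theta\big)$.

(2). For each $\varepsilon>0$, we have $f(x)=O(g(x)x^\varepsilon)$ outside a set $E_\varepsilon$ with $|E_\varepsilon\cap[X,\infty)|\le C\exp(-X^{\varepsilon/\theta})$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, the set of $x\in[\tau^k,\tau^{k+1})$ with $|f(x)|>eCp^\theta g(\tau^k)$ has measure at most $\tau^ke^{-p}$. Take $p=2k\log\tau$ for (1) and $p=2\tau^{(k+1)\varepsilon/\theta}$ for (2), and sum over $k$.
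\end{proof}

\section{Boundary graph-directed condition and shifted grids}\label{sec3}

Let $\Omega\subset K$ be non-empty and open. The \emph{type} of a cell $K_w$ is the open set $F_w^{-1}(\Omega\cap K_w)\subset K$. We use the following condition, which is the weaker of the two forms given in \cite[Section 3]{GQ}, stated for carpets.

\medskip

\noindent{\bf BGD}:\quad \textit{only finitely many types occur among the cells of all levels.}

\medskip

Let $\Omega_1,\dots,\Omega_P$ be the types that occur, other than $\emptyset$ and $K$. We call them \emph{proper}. The \emph{incidence matrix} $A$ has entries
\[
a_{ij}=\#\{s\in S:\ F_s^{-1}(\Omega_i\cap K_s)=\Omega_j\},
\]
and $\Psi(A)$ denotes its spectral radius, with $\Psi(A)=0$ if $\Omega=K$. Each $\Omega_i$ contains a cell, so $\Psi(A)<N$.

Suppose that $\Omega\ne K$. The $m$-cells of proper type cover the boundary $\partial\Omega$ of $\Omega$ in $K$, and each of them meets $\partial\Omega$ because cells are connected. Their number lies between $c\Psi(A)^m$ and $Cm^P\Psi(A)^m$. Hence $\partial\Omega$ has Minkowski dimension $\frac{\log\Psi(A)}{\log L}$, and $\mu(\partial\Omega)=0$.

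Fix a digit $j$ attaining the minimum in the definition of $N_c$, and put $\zeta=\frac j{L-1}\in(0,1)$. For $m\ge0$ define the \emph{shifted grid}
\[
\Gamma_m=\{z\in K:\ L^mz_i\in\zeta+\mathbb Z\text{ for some }i\}.
\]
For a vertex $v\in L^{-m}\mathbb Z^n$ of level $m$, let $R_v=v+L^{-m}(\zeta-1,\zeta)^n$. The \emph{tiles} $R_v$ of level $m$ are disjoint open cubes, $K\setminus\Gamma_m=\bigcup_v(K\cap R_v)$, and the only $m$-cubes meeting $R_v$ are the $2^n$ cubes with vertex $v$. For a closed set $\Gamma\subset K$, let $\Gamma(r)$ be its open $r$-neighborhood in $K$.

\begin{lemma}\label{lem-cut}
For all $r>0$ we have $\mu(\Gamma_m(r))\le C_mr^{\alpha-\delta}$ with $\delta=\frac{\log N_c}{\log L}$. The same bound holds for $K\setminus K^\circ$ with $\delta=\frac{\log N_1}{\log L}$.
\end{lemma}

\begin{proof}
The base $L$ expansion of $\zeta$ is unique, and all its digits equal $j$. So if an $(m+k)$-cell $K_w$ meets $\Gamma_m$, then for some $i$ the last $k$ letters of $w$ all have $i$-th coordinate $j$. There are at most $nN^mN_c^k$ such cells. Similarly, $K\setminus K^\circ$ meets at most $2nN_1^k$ cells of level $k$. Both bounds follow.
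\end{proof}

A \emph{labelling} for $\Omega$ assigns an element of a fixed finite set to every cube of every level, in such a way that:

\medskip

(L1) the label of a cube determines whether it is retained, and determines the label of each of its $L^n$ subcubes of the next level;

(L2) for a vertex $v$ of level $m$, the labels of the $2^n$ $m$-cubes at $v$ determine the set $L^m\big((\Omega\cap R_v)-v\big)$.

\medskip

Two labellings will be used. If $\Omega$ satisfies BGD, we label each retained cube by the type of its cell, and all other cubes by one extra symbol. If $\Omega=K$ or $K^\circ$, we may instead use three labels: \emph{retained}, \emph{removed} (inside $[0,1]^n$ but not retained), and \emph{outside}.

A \emph{face} of level $m$ is a relatively open face, of any dimension $0,\dots,n$, of an $m$-cube. It is \emph{active} if it lies in a retained $m$-cube. Its \emph{pattern} consists of its coordinate directions and the labels of the $m$-cubes containing it, listed by position. There are finitely many patterns.

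Each active face of level $m+1$ lies in exactly one face of level $m$, and that face is active. By (L1), the pattern of a face determines the patterns of the next-level faces that it contains. So if the row vector $\mathbf e_m$ counts the active faces of level $m$ by pattern, then
\[
\mathbf e_m=\mathbf e_0\mathbf M^m
\]
for a non-negative integer matrix $\mathbf M$. A face contains only faces of equal or smaller dimension, so $\mathbf M$ is block triangular. We denote by $\mathbf M_i$ its diagonal block for codimension $i$.

\begin{proposition}\label{prop-tile}
Let $\chi(z)=\sum_m\chi_mz^m$ be a polynomial with $\chi(\mathbf M)=0$. Then for all $x$,
\begin{equation}\label{cancel}
\sum_m\chi_m\,\rho^{\Omega\setminus\Gamma_m}(\tau^mx)=0.
\end{equation}
Moreover:

(1). For $\Omega=K$ or $K^\circ$ with three labels, we may take $\chi(z)=\prod_{i=0}^n(z-N_i)$.

(2). For any labelling and any $i\ge1$, the row sums of $\mathbf M_i$ are at most $N_1$. For the labelling by types, the eigenvalues of $\mathbf M_0$ are $N$ and those of $A$.
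\end{proposition}

\begin{proof}
By (L1), (L2) and Lemma \ref{lem-scale}, the number $\rho^{\Omega\cap R_v}(\tau^mx)$ depends only on $x$ and the pattern of the level $m$ vertex $v$. It is zero if $v$ is not active. Let $\mathbf r(x)$ be the column vector with these entries at the vertex patterns and zeros elsewhere. Since $\Omega\setminus\Gamma_m$ is the disjoint union of the open sets $\Omega\cap R_v$,
\[
\rho^{\Omega\setminus\Gamma_m}(\tau^mx)=\mathbf e_0\mathbf M^m\mathbf r(x).
\]
This gives \eqref{cancel}.

Consider an active face of codimension $i$. Its next-level subfaces of the same dimension are indexed by $s'\in\{0,\dots,L-1\}^{n-i}$. In each retained cube containing the face, the subcube containing the subface $s'$ is retained if and only if $(0,\dots,0,s')\in S$, by symmetry. So exactly $N_i$ of these subfaces are active, and the row sums of $\mathbf M_i$ equal $N_i$.

With three labels, each of these active subfaces has the pattern of the original face. Thus $\mathbf M_i=N_iI$, which proves (1). With the labelling by types, a cell of type $K$ or $\emptyset$ has $N$ subcells of its own type, and the proper types contribute the block $A$. This proves (2).
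\end{proof}

\section{Weyl-Berry asymptotics: the outer boundary}\label{sec4}

Put $\nu=1$ if $N_c$ is one of $N_1,\dots,N_n$, and $\nu=0$ otherwise. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $K\subset\mathbb R^n$ be a generalized Sierpi\'nski carpet, and let $*=D$ or $N$. There are real $T$-periodic functions $G_{*,i}$ of class $\mathbb B$ such that
\begin{equation}\label{main}
\rho_*(x)=G\lx x^{\frac{d_S}2}+\sum_{i\ge1:\ N_i>N_c}G_{*,i}\lx x^{\frac{d_i}2}+\OO\big(x^{\frac{d_c}2}(\log x)^\nu\big).
\end{equation}
If $N_1>N_c$, then $G_{D,1}\le0\le G_{N,1}$ almost everywhere, and each of these two functions is non-zero on a set of positive measure.

In particular, for every planar carpet, as $x\to+\infty$ outside a set of finite Lebesgue measure,
\[
\rho_*(x)=G\lx x^{\frac\alpha\beta}+G_{*,1}\lx x^{\frac1\beta}+O\big(x^{\frac{d_c}2}(\log x)^\theta\big),\qquad\frac{d_c}2<\frac1\beta.
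\]
\end{theorem}

We first estimate the effect of a cut. Let $U\subset O$ be open and let $\Gamma$ be closed. By \eqref{killed}, the self-adjoint operator
\begin{equation}\label{four}
D_t=\big(P_t^O-P_t^{O\setminus\Gamma}\big)-\big(P_t^U-P_t^{U\setminus\Gamma}\big)
\end{equation}
satisfies
\begin{equation}\label{event}
D_tf(z)=\mathbb E_z\big[f(X_t);\ X_{[0,t]}\subset O,\ X_{[0,t]}\not\subset U,\ X_{[0,t]}\cap\Gamma\ne\emptyset\big].
\end{equation}
In particular, $D_t$ preserves positivity.

\begin{proposition}\label{prop-shift}
Let $O\subset K$ be open. Let $\Gamma\subset K$ be closed, with $\mu(\Gamma(r))\le C_0r^{\alpha-\delta}$ for all $r>0$, where $0\le\delta\le\alpha$. Then
\[
0\le\rho^O(x)-\rho^{O\setminus\Gamma}(x)=\OO\big(x^{\delta/\beta}\big).
\]
\end{proposition}

\begin{proof}
The first step follows the method of \cite{HKNSV}. Write $\xi=\rho^O-\rho^{O\setminus\Gamma}$. Fix $X\ge1$, and put
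\[
t=1/X,\qquad r=t^{1/\beta},\qquad W=X^{\delta/\beta},\qquad B=P_t^{O\setminus\Gamma},\qquad V=P_t^O-B.
\]

\emph{Step 1. The singular values of $V$.} Let $M\ge1$, and take $U=O\cap\Gamma(2Mr)$ in \eqref{four}. A path in the event \eqref{event} has diameter at least $2Mr$, so $D_t1\le Ce^{-cM}$ by \eqref{exit}. The Schur test gives $\|D_t\|\le Ce^{-cM}$. By \eqref{weylbound}, each of $P_t^U$ and $P_t^{U\setminus\Gamma}$ has at most
\[
\rho^U(M/t)\le C(Mr)^{\alpha-\delta}(M/t)^{\alpha/\beta}\le CM^\theta W
\]
eigenvalues in $[e^{-M},\infty)$. Hence $V=D_t+P_t^U-P_t^{U\setminus\Gamma}$ is the sum of an operator of rank at most $C_1M^\theta W$ and an operator of norm at most $Ce^{-cM}$. Its singular values therefore satisfy $s_l(V)\le Ce^{-cM}$ for $l>C_1M^\theta W$. Applying this with $M,M+1,M+2,\dots$ and decreasing $c$, we get
\begin{equation}\label{tail}
\sum_{l>k}s_l(V)\le CWe^{-cM},\qquad k=\lfloor C_1M^\theta W\rfloor.
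\end{equation}

\emph{Step 2. The distribution of $\xi$.} Split $V=V_1+V_2$ spectrally, where $V_1$ carries the $k$ eigenvalues of largest modulus. Let $n(y;H)$ be the number of eigenvalues of an operator $H$ in $[y,\infty)$. Since $P_t^O\le B+|V_2|+V_1$, we have, with $y=e^{-tx}$,
\[
\xi(x)-k=n(y;P_t^O)-n(y;B)-k\le n(y;B+|V_2|)-n(y;B).
\]
The right side is non-negative, and its integral over $y>0$ equals $\tr|V_2|$. For $0\le x\le X$ we have $|dy/dx|\ge(eX)^{-1}$. So \eqref{tail} yields
\[
\frac1X\int_0^X(\xi(x)-k)^+\,dx\le CWe^{-cM}.
\]
It follows that for every $M\ge1$,
\[
\frac1X\Big|\big\{x\in[0,X]:\ \xi(x)>(C_1+1)M^\theta W\big\}\Big|\le Ce^{-cM}.
\]
Thus $(\xi/W)^{1/\theta}$ has an exponential tail, uniformly in $X$. Integrating the tail gives $\big(\frac1X\int_0^X\xi^p\,dx\big)^{1/p}\le Cp^\theta W$ for all $p\ge1$. Taking for $X$ the powers of $\tau$ proves the proposition.
\end{proof}

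Combining \eqref{cancel} with Lemma \ref{lem-cut} and Proposition \ref{prop-shift}, we obtain a renewal equation.

\begin{corollary}\label{cor-ren}
If $\Omega$ has a labelling and $\chi(\mathbf M)=0$, then
\begin{equation}\label{ren}
\sum_m\chi_m\,\rho^\Omega(\tau^mx)=\sum_m\chi_m\big(\rho^\Omega-\rho^{\Omega\setminus\Gamma_m}\big)(\tau^mx)=\OO\big(x^{\frac{d_c}2}\big).
\end{equation}
\end{corollary}

The next lemma will show that the second term does not vanish. It concerns only partition functions (compare \cite{Ka2}), and we include a direct proof. Write $\mathcal Lf(t)=t\int_0^\infty e^{-tx}f(x)\,dx$, so that $\mathcal L\rho^O(t)=\tr P_t^O$.

\begin{lemma}\label{lem-lower}
There are $t_0,c>0$ such that $\mathcal L|\rho_*-\NN|(t_0\tau^{-k})\ge cN_1^k$ for $*=D$ or $N$ and all $k\ge0$.
\end{lemma}

\begin{proof}
Put
\[
\Phi=K\cap\{z_1=0\},\qquad O=K\cap\big([0,1)\times(0,1)^{n-1}\big),\qquad Y=K\cap\big((0,\tfrac2L)\times(0,\tfrac1L)^{n-1}\big).
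\]
Then $O$ and $Y$ are open in $K$, and $O\setminus\Phi=K^\circ$. The two $1$-cells with $s=(0,\dots,0)$ and $s=(1,0,\dots,0)$ are mirror images in the plane $z_1=1/L$. Apply bracketing with these two cells kept together and the other $N-2$ separated, and split the functions on the pair into even and odd parts. This gives
\[
\rho_N(\tau x)\le(N-1)\rho_N(x)+\rho^{K\setminus\Phi}(x),\qquad
\rho_D(\tau x)\ge(N-1)\rho_D(x)+\rho^O(x).
\]
By \eqref{lead} and $\NN(\tau x)=N\NN(x)$, we obtain
\begin{equation}\label{domino}
N(\rho_N-\NN)\ge\rho^K-\rho^{K\setminus\Phi},\qquad N(\NN-\rho_D)\ge\rho^O-\rho^{O\setminus\Phi}.
\end{equation}

For open $U$, let $h_t(U)=\tr\big(P_t^U-P_t^{U\setminus\Phi}\big)$. This is additive over disjoint open sets. It is also increasing in $U$, by \eqref{event}, because a positivity preserving trace class operator has non-negative trace. So \eqref{domino} gives $N\mathcal L|\rho_*-\NN|(t)\ge h_t(O)$ in both cases. The $N_1$ sets $F_s(O)$ with $s_1=0$ are disjoint open subsets of $O$. By Lemma \ref{lem-scale}, $h_{t/\tau}(O)\ge N_1h_t(O)$.

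It remains to find $t_0$ with $h_{t_0}(O)>0$. The kernel of $P_t^O$ dominates that of $P_t^{K^\circ}$, and $h_{2t}(O)$ is the difference of their squared $L^2$ norms. So it suffices that $P_t^O\ne P_t^{K^\circ}$ for some $t$. Up to scaling, these two semigroups are the even and odd parts of the semigroup of $Y$. If they were equal, $P_t^Y$ would have zero kernel between the two halves of $Y$ for all $t$.

Now $z_0=(L^{-1},L^{-2},\dots,L^{-2})$ lies in $Y$ and in both cells. Start the diffusion in one half, within distance $t^{1/\beta}$ of $z_0$. By \eqref{hk}, it is in the other half at time $t$ with probability at least $c$, for all small $t$. By \eqref{exit}, the probability that it has left $Y$ tends to $0$ with $t$. So the kernel between the two halves is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $f_k=\rho_*(\tau^k\,\cdot)\in\mathbb B$ and $\chi(z)=\prod_{i=0}^n(z-N_i)$. By Proposition \ref{prop-tile}(1) and Corollary \ref{cor-ren},
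\[
\Big\|\sum_m\chi_mf_{k+m}\Big\|_{\mathbb B}\le CN_c^k.
\]
The roots of $\chi$ are simple. By Lemma \ref{lem-ren} in the Appendix, there are $q_i\in\mathbb B$ with
\[
\Big\|f_k-\sum_{i:\ N_i>N_c}N_i^kq_i\Big\|_{\mathbb B}\le Ck^\nu N_c^k\qquad\text{for }k\ge1.
\]
Taking real parts, we may assume that the $q_i$ are real. Define $T$-periodic functions by $G_{*,i}(\frac{\log y}2)=y^{-d_i/2}q_i(y)$ for $1\le y<\tau$. For $x=\tau^ky$ we then have $N_i^kq_i(y)=G_{*,i}(\frac{\log x}2)x^{d_i/2}$.

The function $q_0$ is the $L^1$ limit of $N^{-k}f_k$. For $*=D$ this limit is $\NN$. It is the same for $*=N$, because $\rho_N-\rho_D=\OO(x^{d_1/2})$ by Lemma \ref{lem-cut} and Proposition \ref{prop-shift}. This proves \eqref{main}.

Suppose that $N_1>N_c$. Then $q_1$ is the $L^1$ limit of $N_1^{-k}(\rho_*-\NN)(\tau^k\,\cdot)$, so \eqref{lead} gives its sign. If $q_1$ were zero almost everywhere, \eqref{main} would give $\mathcal L|\rho_*-\NN|(t)=o(t^{-d_1/2})$ as $t\to0+$, contrary to Lemma \ref{lem-lower}. The last assertion follows from \eqref{planar} and Lemma \ref{lem-exc}.
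\end{proof}

\begin{corollary}\label{cor-riesz}
Let $\sigma>0$, and let $\{\lambda_l\}$ be the eigenvalues counted by $\rho_*$. As $x\to+\infty$, with no exceptional set,
\[
\sum_{\lambda_l\le x}\Big(1-\frac{\lambda_l}x\Big)^\sigma=\sum_{i\ge0:\ N_i>N_c}G^\sigma_{*,i}\lx x^{\frac{d_i}2}+O\big(x^{\frac{d_c}2}(\log x)^\nu\big),
\]
where the $G^\sigma_{*,i}$ are continuous and $T$-periodic. If $N_1>N_c$, then $G^\sigma_{D,1}<0<G^\sigma_{N,1}$ everywhere.
\end{corollary}

\begin{proof}
The left side equals $\sigma\int_0^1(1-y)^{\sigma-1}\rho_*(xy)\,dy$. Insert \eqref{main}, with $G_{*,0}=G$, and put
\[
G^\sigma_{*,i}(t)=\sigma\int_0^1(1-y)^{\sigma-1}y^{\frac{d_i}2}G_{*,i}\Big(t+\frac{\log y}2\Big)dy.
\]
Choose $p<\infty$ so large that $(1-y)^{\sigma-1}\in L^{p/(p-1)}(0,1)$. If $f$ is the remainder in \eqref{main}, summing over the intervals $[\tau^k,\tau^{k+1})$ gives $\|f(x\,\cdot)\|_{L^p(0,1)}=O(x^{d_c/2}(\log x)^\nu)$. H\"older's inequality now gives the expansion, and the continuity of translations in $L^p$ gives the continuity of $G^\sigma_{*,i}$. The strict signs follow from Theorem \ref{thm-main}, since the weight in the integral is positive.
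\end{proof}

\section{Weyl-Berry asymptotics: the general case}\label{sec5}

Let $\Omega$ satisfy BGD, and put
\[
\Psi=\max\{\Psi(A),N_1\},\qquad d=\frac{2\log\Psi}{\log\tau}.
\]
The number $N_1$ has to be included, since by Theorem \ref{thm-main} a term of order $x^{d_1/2}$ can be present even for $\Omega=K$. As in \cite{GQ}, a \emph{basic class} of $A$ is a communicating class with spectral radius $\Psi(A)$.

\begin{theorem}\label{thm-bgd}
Assume that $\Psi>N_c$, which always holds when $n=2$. There are integers $\varrho\ge1$ and $m\ge0$, a number $\varepsilon>0$, and real $\varrho T$-periodic functions $G_{\Omega,0},\dots,G_{\Omega,m}$ of class $\mathbb B$ such that
\begin{equation}\label{bgd}
\rho^\Omega(x)=\mu(\Omega)G\lx x^{\frac{d_S}2}+\sum_{l=0}^mG_{\Omega,l}\lx x^{\frac d2}(\log x)^l+\OO\big(x^{\frac d2-\varepsilon}\big).
\end{equation}

(1). If $\Psi(A)>N_1$ and $A$ has only one basic class, then we may take $m=0$.

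(2). If $n=2$, $\Psi(A)>N_1$ and $\Omega$ is dense in $K$, then the $G_{\Omega,l}$ do not all vanish almost everywhere.
\end{theorem}

\begin{proof}
Use the labelling by types, and let $\chi$ be the characteristic polynomial of $\mathbf M$. Corollary \ref{cor-ren} and Lemma \ref{lem-ren} give
\begin{equation}\label{full}
\Big\|\rho^\Omega(\tau^k\,\cdot)-\sum_{\chi(\lambda)=0,\ |\lambda|>N_c}\lambda^kq_\lambda(k)\Big\|_{\mathbb B}\le Ck^{\deg\chi}N_c^k,
\end{equation}
where $q_\lambda$ is a $\mathbb B$-valued polynomial of degree less than the multiplicity of $\lambda$. By Proposition \ref{prop-tile}(2), every root other than $N$ is an eigenvalue of a non-negative matrix with spectral radius at most $\Psi<N$. By the Perron-Frobenius theorem, there is $\varrho$ such that $\lambda^\varrho=\Psi^\varrho$ for all roots of modulus $\Psi$.

We first identify $q_N$. By \eqref{weylbound} it does not depend on $k$, so it is the $L^1$ limit of $N^{-k}\rho^\Omega(\tau^k\,\cdot)$. If an open set $O$ contains $b_l$ cells of level $l$, then $\rho^O(\tau^kx)\ge b_l\rho_D(\tau^{k-l}x)$. Since $b_lN^{-l}\to\mu(O)$, we get
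\[
\liminf_{k\to\infty}N^{-k}\rho^O(\tau^kx)\ge\mu(O)\NN(x).
\]
Apply this to $\Omega$ and to $K\setminus\overline\Omega$. Their measures add up to $1$, their counting functions add up to at most $\rho_N$, and $N^{-k}\rho_N(\tau^k\,\cdot)\to\NN$ in $L^1$. Hence $q_N=\mu(\Omega)\NN$.

Write $x=\tau^ky$ with $1\le y<\tau$. If $|\lambda|=\Psi$, then $\lambda^k=x^{d/2}y^{-d/2}(\lambda/\Psi)^k$ and $k=\frac{\log x-\log y}{\log\tau}$. Both $y$ and $(\lambda/\Psi)^k$ are $\varrho T$-periodic functions of $\frac{\log x}2$. So the roots of modulus $\Psi$ produce the sum in \eqref{bgd}, after taking real parts. The smaller roots go into the remainder. Under the hypothesis of (1), the roots of modulus $\Psi$ are the peripheral eigenvalues of a single irreducible block, so they are simple and $m=0$.

For (2), let $\Gamma=K\setminus\Omega$. Since $\beta\ge2>\alpha$, every $u\in\F$ satisfies $|u(z)-u(z')|^2\le C|z-z'|^{\beta-\alpha}\E[u]$; see \cite{GHL}. Let $\varphi_l$ be orthonormal Dirichlet eigenfunctions of $\Omega$, with eigenvalues $\lambda_l$. Bessel's inequality for the inner product $\E$ gives
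\[
p_t^\Omega(z,z):=\sum_le^{-t\lambda_l}\varphi_l(z)^2\le\frac1t\sum_l\frac{\varphi_l(z)^2}{\lambda_l}\le\frac Ct\dist(z,\Gamma)^{\beta-\alpha}.
\]
The function $p_t(z,z)-p_t^\Omega(z,z)$ is non-negative. By \eqref{hk}, it is at least $ct^{-\alpha/\beta}$ on $\Gamma(\eta t^{1/\beta})$, for a small fixed $\eta>0$. For $t=\tau^{-k}$ this set has measure at least $c\Psi(A)^kN^{-k}$. Therefore
\[
\mathcal L(\rho_N-\rho^\Omega)(\tau^{-k})\ge c\Psi^k.
\]
Here $\mu(\Omega)=1$ and $d_1<d$. If all the $G_{\Omega,l}$ vanished, then \eqref{main} and \eqref{bgd} would make the left side $o(\Psi^k)$, a contradiction.
\end{proof}

\noindent{\bf Remark.} {\it Formula \eqref{full} holds for any labelling and says more than \eqref{bgd}. It is a complete expansion of $\rho^\Omega$ down to the order $x^{d_c/2}$, up to logarithms.}

\section{Weyl-Berry asymptotics without exceptional sets}\label{sec6}

We call $K$ the \emph{frame} with parameters $n,L$ if $S$ consists of those $s$ which have at most one coordinate outside $\{0,L-1\}$. For $L=3$ and $n=2,3$, these are the standard carpet and the Menger sponge. For every frame, $N_{n-1}=L$ and $N_c=2^{n-1}$. Put
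\[
\kappa=3^{n-1}(2n+3).
\]

\begin{theorem}\label{thm-frame}
Let $K\subset\mathbb R^n$ be a frame with $L$ odd and $L>\kappa$. For $*=D$ or $N$, the functions $G_{*,i}$ of Theorem \ref{thm-main} can be chosen bounded and right-continuous, and for all $x\ge1$,
\[
\rho_*(x)=G\lx x^{\frac{d_S}2}+\sum_{i=1}^{n-1}G_{*,i}\lx x^{\frac{d_i}2}+O\Big(x^{\frac{\log\kappa}{\log\tau}}\Big),\qquad\frac{\log\kappa}{\log\tau}<\frac{d_{n-1}}2.
\]
\end{theorem}

In this section we choose $j=\frac{L-1}2$, so that $\zeta=\frac12$. The grid $\Gamma_m$ then consists of the mid-planes of the $m$-cells, and $R_v$ is centered at $v$. We will need Neumann conditions on these planes.

The mid-planes divide an $m$-cell $K_w$ into $2^n$ closed \emph{orthants}. A continuous function on an orthant extends by reflections to a function $\tilde u$ on $K_w$. We call it \emph{admissible} if $\tilde u\circ F_w\in\F$, and define its energy to be $2^{-n}(\tau/N)^m\E[\tilde u\circ F_w]$.

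\begin{lemma}\label{lem-orth}
Let $m\ge0$. A function $u\in C(K)$ is in $\F$ if and only if it is admissible on every orthant of every $m$-cell. In that case $\E[u]$ is the sum of its energies on these orthants.
\end{lemma}

\begin{proof}
By \eqref{ss} we may assume that $m=0$. Consider one mid-plane, and let $1_\pm$ be the indicator functions of its two sides. Suppose that $f\in\F\cap C(K)$ vanishes on the plane. Then $f_\varepsilon$ vanishes near the plane, so $1_\pm f_\varepsilon\in\F$, and by locality the energy of $f_\varepsilon-f_{\varepsilon'}$ is the sum of the energies of its two halves. Letting $\varepsilon\to0$, we see that $1_\pm f\in\F$ and $\E(1_+f,1_-f)=0$.

Let $u^\pm$ be the even extensions of the two halves of $u$. If $u\in\F$ has even part $g$ and odd part $f$, then $u^\pm=g\pm(1_+f-1_-f)\in\F$, and
\[
\tfrac12\big(\E[u^+]+\E[u^-]\big)=\E[g]+\E[f]=\E[u].
\]
Conversely, if $u^\pm\in\F$, then $u=u^-+1_+(u^+-u^-)\in\F$. Apply this to the $n$ mid-planes in turn.
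\end{proof}

Since $L$ is odd, an orthant of level $m$ is a union of orthants of level $m+1$. Lemma \ref{lem-orth}, applied to $\tilde u\circ F_w$, shows that admissibility and energy can be computed at either level.

Fix $*$, and let $\Omega=K^\circ$ or $K$ accordingly. For a set $V$ of vertices of level $m$, put $K(V)=K\cap\bigcup_{v\in V}\overline{R_v}$. This is a union of orthants. Let $\mathcal C^+(V)$ be the space of continuous functions on $K(V)$ which are admissible on each of these orthants and vanish off $\Omega$. Let $\mathcal C^-(V)$ be the subspace of functions which also vanish on $K(V)\cap K(V^c)$. Give both spaces the sum of the orthant energies, denote the counting functions of their closures by $\rho^\pm(x;V)$, and define
\[
a(x;V)=\rho^+(x;V)-\rho^-(x;V)\ge0.
\]
By restriction, $\rho^+$ is subadditive over disjoint sets of vertices. By zero extension, $\rho^-$ is superadditive. Hence
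\begin{equation}\label{subadd}
a(x;V\cup V')\le a(x;V)+a(x;V')\qquad\text{if }V\cap V'=\emptyset.
\end{equation}
For a vertex $v$ of level $m$, the numbers $\rho^\pm(\tau^mx;\{v\})$ depend only on $x$ and the pattern of $v$. So
\[
a(x)=\max_{m,v}\,a(\tau^mx;\{v\})
\]
is a maximum of finitely many locally bounded functions. By Lemma \ref{lem-orth}, $\rho^-(x;\{v\})=\rho^{\Omega\cap R_v}(x)$, and $\rho^+(x;V)=\rho_*(x)$ when $V$ is the set of all vertices. Therefore
\begin{equation}\label{shiftbound}
0\le\big(\rho_*-\rho^{\Omega\setminus\Gamma_m}\big)(\tau^mx)\le C_m\,a(x).
\end{equation}

\begin{lemma}\label{lem-contract}
For all $x$, we have $a(\tau x)\le\kappa\,a(x)$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of level $m$. Take $v$ as the origin and $L^{-m-1}$ as the unit of length, and put $h=\frac{L-1}2$. Then $\overline{R_v}$ is the union of the closed tiles of level $m+1$ at the vertices of $V=\{-h,\dots,h\}^n$, and $a(\cdot\,;\{v\})=a(\cdot\,;V)$.

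By the definition of a frame, a point of $K\cap\overline{R_v}$ has at most one coordinate outside $[-1,1]$. So each vertex of $V$ whose closed tile meets $K$ lies in the \emph{core} $\{-1,0,1\}^n$ or in one of $2n$ \emph{arms}. A typical arm, and its first slice, are
\[
V'=\{2,\dots,h\}\times\{-1,0,1\}^{n-1},\qquad V''=\{2\}\times\{-1,0,1\}^{n-1}.
\]
We claim that
\begin{equation}\label{arm}
a(\cdot\,;V')=a(\cdot\,;V'').
\end{equation}

The retained $(m+1)$-cubes meeting $K(V')$ form straight rows along the first axis, one row in each retained $m$-cube containing the positive half of that axis near $v$. So $K(V')$ is a chain of $k=h-1$ consecutive translates of $Y=K(V'')$, and $Y$ is symmetric about the plane $z_1=2$. The chain lies in $\{|z_i|\le1\text{ for all }i\ge2\}$. Hence it meets the other closed tiles exactly in its two end planes, and the same is true of $Y$. The part of the chain outside $\Omega$ is cut out by some of the planes $z_i=0$, $i\ge2$, so it is invariant under the translations and reflections used below.

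Extend the chain periodically in both directions. Let $\mathcal C_k$ be the space of complex continuous functions on it which have period $2k$ in $z_1$, are admissible on each orthant, and vanish on the planes just mentioned. Norms and energies are taken over one period. Let $\sigma$ be the reflection in the end plane $z_1=\frac32$. By restriction, the $\sigma$-even functions in $\mathcal C_k$ correspond to $\mathcal C^+(V')$, and the $\sigma$-odd functions to $\mathcal C^-(V')$. So $a(\cdot\,;V')$ is the even count minus the odd count on $\mathcal C_k$.

The unit translation decomposes $\mathcal C_k$ into eigenspaces $\mathcal C(\omega)$, $\omega^{2k}=1$, which are orthogonal for both the energy and the $L^2$ product. The reflection $\sigma$ exchanges $\mathcal C(\omega)$ and $\mathcal C(\bar\omega)$. If $\omega\ne\pm1$, the maps $u\mapsto u\pm u\circ\sigma$ identify $\mathcal C(\omega)$ with the even and with the odd part of $\mathcal C(\omega)\oplus\mathcal C(\bar\omega)$, and they preserve Rayleigh quotients. These two parts therefore cancel. What remains is $\mathcal C(1)\oplus\mathcal C(-1)=\mathcal C_1$, on which the even count minus the odd count is $a(\cdot\,;V'')$. This proves \eqref{arm}.

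The core has $3^n$ vertices and a slice has $3^{n-1}$. By \eqref{subadd} and \eqref{arm},
\[
a(\tau^{m+1}x;\{v\})\le\big(3^n+2n\,3^{n-1}\big)a(x)=\kappa\,a(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-frame}]
By Lemma \ref{lem-contract}, $a(\tau^ky)\le C\kappa^k$ for $1\le y<\tau$. Let $\chi(z)=\prod_{i=0}^n(z-N_i)$. The identity in \eqref{ren} and the bound \eqref{shiftbound} give
\[
\sup_{1\le y<\tau}\Big|\sum_m\chi_m\,\rho_*(\tau^{k+m}y)\Big|\le C\kappa^k.
\]
We have $N_0>\cdots>N_{n-1}=L>\kappa>N_n$. Apply Lemma \ref{lem-ren} in the space of bounded right-continuous functions on $[1,\tau)$ with the supremum norm. As in the proof of Theorem \ref{thm-main}, this gives an expansion with bounded right-continuous coefficients and the stated remainder. Comparing orders of growth, these coefficients agree almost everywhere with those in \eqref{main}. For $*=D$ the leading coefficient equals $G$ everywhere, by the definition of $\NN$. By right-continuity, the same holds for $*=N$.
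\end{proof}

\section{Examples}\label{sec7}

\subsection{Example: the standard Sierpi\'nski carpet}
Here $L=3$, $N=8$, $N_1=3$ and $N_c=2$. Theorem \ref{thm-main} gives
\[
\rho_*(x)=G\lx x^{\frac{\log8}{\log\tau}}+G_{*,1}\lx x^{\frac{\log3}{\log\tau}}+\OO\Big(x^{\frac{\log2}{\log\tau}}\Big),
\]
and \eqref{introSC} follows from Lemma \ref{lem-exc}(2). With the numerical value $\tau\approx10.01$ reported in \cite{BKS}, the three exponents are about $0.903$, $0.477$ and $0.301$.

For a domain with fractal boundary, choose $S'\subset S$ with $M=\#S'\in\{4,5,6,7\}$. Let $\Gamma$ be the self-similar set generated by $\{F_s\}_{s\in S'}$, and let $\Omega=K\setminus\Gamma$. Call the cubes $F_w([0,1]^2)$, $w\in(S')^m$, \emph{marked}. The type of a cell is determined by which of the nine cubes of its level touching it are marked. So $\Omega$ satisfies BGD, and $\Psi(A)=M$ because $\partial\Omega=\Gamma$ has dimension $\frac{\log M}{\log3}$.

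The labels ``marked'', ``retained but unmarked'' and ``not retained'' form a labelling, for which $\mathbf M_0$ has the simple eigenvalues $8$ and $M$. By \eqref{full}, for every $\varepsilon>0$,
\[
\rho^\Omega(x)=G\lx x^{\frac{\log8}{\log\tau}}+G_\Omega\lx x^{\frac{\log M}{\log\tau}}+\OO\Big(x^{\frac{\log3}{\log\tau}+\varepsilon}\Big).
\]
The $T$-periodic function $G_\Omega$ is non-positive because $\rho^\Omega\le\rho_N$, and it is non-zero by Theorem \ref{thm-bgd}(2). The exponent of the second term is the dimension of $\partial\Omega$ divided by the walk dimension $\beta$, as in the p.c.f. case.

\subsection{Example: the Menger sponge and other frames}
The Menger sponge has $N=20$, $N_1=8$, $N_2=3$ and $N_c=4$. Hence
\[
\rho_*(x)=G\lx x^{\frac{\log20}{\log\tau}}+G_{*,1}\lx x^{\frac{\log8}{\log\tau}}+\OO\Big(x^{\frac{\log4}{\log\tau}}\Big),
\]
where $\tau$ is now the time scaling factor of the sponge.

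A frame in $\mathbb R^3$ has $N=12L-16$, $N_1=4L-4$, $N_2=L$ and $N_c=4$. For $L\ge5$, the expansion \eqref{main} has three terms, which correspond to the volume, the faces and the edges. By Theorem \ref{thm-frame}, a three-term law holds for all $x$ when $L\ge83$ is odd. In the plane $\kappa=21$, so for every odd $L\ge23$ and all $x\ge1$,
\[
\rho_*(x)=G\lx x^{\frac{\log(4L-4)}{\log\tau}}+G_{*,1}\lx x^{\frac{\log L}{\log\tau}}+O\Big(x^{\frac{\log21}{\log\tau}}\Big),
\]
with $G_{*,1}$ bounded and non-zero.

\section{Appendix: A vector-valued renewal lemma}\label{sec8}

Our renewal equations have coefficients of both signs and take values in a Banach space. The following standard fact about linear recurrences replaces the renewal theorems used in \cite{KL,GQ}.

\begin{lemma}\label{lem-ren}
Let $\chi(z)=\sum_{m=0}^q\chi_mz^m$ be a monic polynomial, and let $b\ge1$. Let $\nu$ be the largest multiplicity of a root of modulus $b$, with $\nu=0$ if there is no such root. Suppose that a sequence $(f_k)_{k\ge0}$ in a complex Banach space $\mathbb X$ satisfies $\|\sum_m\chi_mf_{k+m}\|\le Cb^k$. Then for $k\ge1$,
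\[
\Big\|f_k-\sum_{\chi(\lambda)=0,\ |\lambda|>b}\lambda^kq_\lambda(k)\Big\|\le C'k^\nu b^k,
\]
where each $q_\lambda$ is an $\mathbb X$-valued polynomial of degree less than the multiplicity of $\lambda$.
\end{lemma}

\begin{proof}
The vectors $\mathbf f_k=(f_k,\dots,f_{k+q-1})^T$ satisfy $\mathbf f_{k+1}=H\mathbf f_k+\mathbf z_k$, where $H$ is the companion matrix of $\chi$ and $\|\mathbf z_k\|\le Cb^k$. Let $\Pi$ be the spectral projection of $H$ for the eigenvalues of modulus greater than $b$. On the range of $\Pi$ the matrix $H$ is invertible, and $\|H^{-l}\Pi\|\le Cb_1^{-l}$ for some $b_1>b$. So the series
\[
\mathbf g=\Pi\mathbf f_0+\sum_{l\ge0}H^{-l-1}\Pi\mathbf z_l
\]
converges, and
\[
\mathbf f_k-H^k\mathbf g=-\sum_{l\ge k}H^{k-l-1}\Pi\mathbf z_l+H^k(I-\Pi)\mathbf f_0+\sum_{l<k}H^{k-l-1}(I-\Pi)\mathbf z_l.
\]
The first sum is $O(b^k)$. By the Jordan form, $\|H^l(I-\Pi)\|\le C(l+1)^{\nu-1}b^l$ if $\nu\ge1$, and $\|H^l(I-\Pi)\|\le Cb_2^l$ for some $b_2<b$ if $\nu=0$. So the other two terms are $O(k^\nu b^k)$. Again by the Jordan form, the first component of $H^k\mathbf g$ is a sum $\sum_\lambda\lambda^kq_\lambda(k)$ of the required kind.
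\end{proof}

\end{document}
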